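\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem*{SunC}{Sun's Conjectures}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rmk}{Remark}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\Lip{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vh{\mathbf{h}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vz{\mathbf{z}}

\begin{document}

\title{Sums of Four Squares with Arbitrary Linear Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Zhi-Wei Sun's refinements of Lagrange's theorem for arbitrary linear forms. First we determine exactly which forms can be made a perfect square on a representation of every large $m$ with $16\nmid m$, with an effective bound. Then we prove that any two independent forms can be restricted at the same time to sets of polynomially small density. One set must satisfy an estimate of Bombieri--Vinogradov type, the other is arbitrary apart from local conditions, and it suffices that the product of their sizes be at least $m^{1-1/120}$. This passes the square-root barrier by a power of $m$.
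\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, every $m\in\NN=\{0,1,2,\ldots\}$ equals $|\vx|^2$ for some $\vx=(x,y,z,w)\in\NN^4$. We call such an $\vx$ a \emph{natural representation} of $m$. Zhi-Wei Sun, see \cite{Sun17,Sun19}, made many conjectures on the values that linear forms take at these representations. The best known are the following two.

\begin{SunC}
Every $m\in\NN$ has a natural representation in which $x+3y+5z$ is a square (the 1-3-5 conjecture), and one in which $x$ and $x+24y$ are both squares (the 24-conjecture).
\end{SunC}

Machiavelo and Tsopanidis \cite{MT} proved the first, with the computations reported in \cite{MRT}. Their data also suggested that $x+3y+3z+4w$ fails for only finitely many $m$ with $16\nmid m$. The forms $x+2y$ and $x+3y$ were settled in \cite{SS} and \cite{SW}. Wu and She \cite{WS} treated $ax+by$ for large $m$ with $16\nmid m$, when $a,b$ are positive and coprime and $(\ZZ/(a^2+b^2)\ZZ)^\times$ is cyclic (cf.\ their Theorem 1.1). He \cite{He} has announced a proof of the 24-conjecture for large $m$, starting from a parametrization of that particular pair of conditions. We make no use of it.

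For sets other than the squares, Greaves \cite{Gr} and Plaksin \cite{Pl} showed that two of the variables can be taken prime. Y.-C. Sun \cite{YCS} made the other two almost prime, and Green and Peluse \cite{GP} made all four prime. See also \cite{GSS} for quadric surfaces with arbitrary weights. Sets of density $m^{-\delta}$ meet the square-root barrier: for $x\in B$ and $y\in A$ one expects about $|A||B|$ representations, while the Cauchy--Schwarz inequality leaves an error of about $(m|A||B|)^{1/2}$. The gain in \cite[Proposition 1.2]{GP} comes from the number of divisors of an integer below $m$, and so is at most $m^{o(1)}$.

We prove two results, both for arbitrary integral linear forms.

\begin{itemize}
\item \textbf{One form} (Theorem~\ref{one}). A non-zero form is a square at some natural representation of every large $m$ with $16\nmid m$ if and only if it has a positive coefficient and its four coefficients do not share one odd $2$-adic valuation. The bound on $m$ is effective.
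\item \textbf{Two forms} (Theorem~\ref{two} and the Main Theorem). Let $\va,\vb\in\ZZ^4$ be independent. Let $A$ be the set of primes, a Piatetski-Shapiro sequence, or any set that is well distributed in progressions, and let $A(Y)$ be its counting function. Let $B$ be \emph{any} set of locally admissible integers. If $m$ is large and
$$A(\sqrt m)\,|B|\geq m^{1-1/120},$$
then $m$ has a natural representation with $\va\cdot\vx\in B$ and $\vb\cdot\vx\in A$.
\end{itemize}

The second result is the main one. It gives, for instance, $m=t^2+p^2+z^2+w^2$ with $p$ prime and $t$ in any admissible set of $m^{1/2-1/120}$ integers. Merikoski \cite{Me} proved a theorem of a similar kind for Gaussian primes.

For one form we combine the quaternion setting of \cite{MT} with the method of Duke and Schulze-Pillot \cite{DS}, which was applied to these problems in \cite{WuSun,WS}. For two forms the remaining variables lie on a circle, and we force prime factors of two sizes into its squared radius. A few small ones let us rotate a rational solution to an integral one, much as conjugation by primes of norm $3$, $5$ and $7$ is used in \cite{MT}. Small split primes are also forced in \cite{YCS,GP}, to produce many rotations. The new ingredient is one further prime, of size $m^{1/23}$, which gives the power saving.

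Throughout, $X=\sqrt m$, $e(\theta)=e^{2\pi i\theta}$, $\tau$ is the divisor function, $v_p$ is the $p$-adic valuation, and $\chi_{-n}$ is the primitive character of $\QQ(\sqrt{-n})$. The letter $\eps$ denotes an arbitrarily small positive number, and a star restricts a sum to reduced residues.

\section{The general setting}

Let $\va\in\ZZ^4$ be non-zero, and consider the system
\begin{equation}\label{sys1}
|\vx|^2=m,\qquad \va\cdot\vx=t .
\end{equation}
Put $\ell=|\va|^2$ and $\Delta=\ell m-t^2$. Identify $\ZZ^4$ with the ring $\Lip$ of Lipschitz quaternions, and $\ZZ^3$ with its pure elements. Since $\Re(\bar\va\vx)=\va\cdot\vx$, the formula $\vx=\va(t+\vy)/\ell$ matches the solutions of \eqref{sys1} with the $\vy\in\ZZ^3$ such that
\begin{equation}\label{tern}
|\vy|^2=\Delta,\qquad \va(t+\vy)\equiv0\pmod \ell .
\end{equation}
The same holds over $\ZZ_p$.

\begin{Lem}\label{local}
Let $\va$ be primitive and let $\Delta$ be a sum of three squares. If all coordinates of $\va$ are odd, assume also that $t\equiv m\pmod2$. Then \eqref{tern} has a solution in $\ZZ_p^3$ for every $p\mid2\ell$.
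\end{Lem}

\begin{proof}
Let $p\mid\ell$ be odd, so that $\va$ is isotropic modulo $p$. By Hensel's lemma it suffices to solve \eqref{sys1} in $\FF_p^4$ with $\vx\notin\FF_p\va$. If $p\nmid t$, take any $\vx$ with $\va\cdot\vx=t$ and adjust its norm by adding a multiple of $\va$. If $p\mid t$, note that $\va^\perp/\FF_p\va$ is a hyperbolic plane, whose non-zero vectors take every norm.

For $p=2$ we have $v_2(\ell)\leq2$. Take any $\vy\in\ZZ^3$ of norm $\Delta$. If $\ell$ is odd, it will do. If $v_2(\ell)=1$, we may assume by symmetry that $\va$ is a unit times $1+i$ modulo $2$. The congruence then says that $t\equiv y_1$ and $y_2\equiv y_3\pmod 2$. As $t^2+|\vy|^2$ is even, a permutation of the $y_n$ achieves this.

If $v_2(\ell)=2$, then $\va/2$ lies in the Hurwitz order $\mathcal H$, and not in $\Lip$. The elements of even norm form an ideal of $\mathcal H$ with quotient $\FF_4$, and $\Lip$ is the preimage of $\FF_2$. For even $m$, the element $(t+\vy)/2$ lies in that ideal, so $\va(t+\vy)/4\in\Lip$. For odd $m$, all coordinates of $t+\vy$ are odd, and $(t\pm\vy)/2$ map to the two elements of $\FF_4\setminus\FF_2$. One choice of sign then gives $\va(t\pm\vy)/4\in\Lip$.
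\end{proof}

Let $M$ be even and let $f$ be a function on $(\ZZ/M\ZZ)^3$. We write $f^*$ for its average under $\prod_{p\mid M}O_3(\ZZ_p)$. For a polynomial $\Psi$ on $\RR^3$, we write $\Psi^*$ for its mean on the unit sphere.

\begin{Lem}\label{duke}
Suppose that $v_p(\Delta)\leq C$ for all $p\mid M$, and that the squarefree part of $\Delta>0$ does not divide $M$. Then
$$\sum_{|\vy|^2=\Delta}f(\vy)\Psi\big(\vy/\sqrt\Delta\big)=\Psi^*\sum_{|\vy|^2=\Delta}f^*(\vy)+O\big(\Delta^{13/28+\eps}\big),$$
with an effective constant depending on $f,\Psi,C,\eps$.
\end{Lem}

\begin{proof}
On the sphere, $\Psi-\Psi^*$ is a finite sum of homogeneous harmonic polynomials $\Psi_\nu$ of degrees $\nu\geq1$. By \cite[\S2]{Sh}, the series
$$\sum_\vy f(\vy)\Psi_\nu(\vy)e(|\vy|^2z)\qquad\text{and}\qquad\sum_\vy (f-f^*)(\vy)e(|\vy|^2z)$$
are modular forms on $\Gamma_1(4M^2)$ of weights $3/2+\nu$ and $3/2$, and the first is cuspidal. So is the second, because its value at a cusp $c/d$ is a multiple of $\sum_{\vy\bmod dM}(f-f^*)(\vy)e(c|\vy|^2/d)=0$.

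Unary theta series of this level have $\Delta$-th coefficient zero. A cusp form of weight $3/2+\nu$ and any character, orthogonal to those series if $\nu=0$, has $n$-th coefficient $O(n^{\nu/2+13/28+\eps})$ as long as $v_p(n)$ is bounded at the primes of the level. This is the effective bound of Iwaniec and Duke, in the form given in \cite[Theorem 1]{Wa}.
\end{proof}

\begin{Prop}\label{general}
Let $\va$ be primitive, let $C\geq1$, and let $\xi$ be a unit vector with positive coordinates, not parallel to $\va$. There are effective $\eta>0$ and $m_0$ such that \eqref{sys1} is soluble in $\NN^4$ whenever $m\geq m_0$, $|t/X-\va\cdot\xi|<\eta$, and
\begin{itemize}
\item[i)] the hypotheses of Lemma~\ref{local} hold;
\item[ii)] $v_p(\Delta)\leq C$ for all $p\mid2\ell$;
\item[iii)] the squarefree part of $\Delta$ does not divide $2\ell$, and $L(1,\chi_{-\Delta})\geq\Delta^{-1/50}$.
\end{itemize}
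\end{Prop}

\begin{proof}
For small $\eta$ we have $\Delta\asymp m$, and there is a fixed spherical cap such that $\va(t+\vy)$ has positive coordinates whenever $\vy/\sqrt\Delta$ lies in it. Choose $\Psi$ with $\Psi^*>0$ and $\Psi\leq0$ on the rest of the sphere. Let $M=2\ell$, and let $f$ be the indicator function of the congruence in \eqref{tern}.

Take the solutions $\vy_p$ of Lemma~\ref{local}, let $p^{j_p}$ divide $\vy_p$ exactly, and put $J=\prod_{p\mid M} p^{j_p}\ll1$. Then $\Delta/J^2\not\equiv0,4,7\pmod8$. By Gauss's three-square theorem and the class number formula, there are $\gg\Delta^{1/2-\eps}L(1,\chi_{-\Delta})$ primitive vectors $\vy'$ of norm $\Delta/J^2$.

Each $J\vy'$ lies in the $O_3(\ZZ_p)$-orbit of $\vy_p$. For odd $p$ this is Witt's theorem for primitive vectors of a unimodular lattice. For $p=2$ it is Witt's theorem over $\QQ_2$, since $\ZZ_2^3$ is the set of all vectors of integral norm. Hence $f^*(J\vy')\geq M^{-3}$. As $\frac12-\frac1{50}>\frac{13}{28}$, the sum in Lemma~\ref{duke} is positive for large $m$.
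\end{proof}

\section{One linear form}

\begin{Thm}\label{one}
For non-zero $\va\in\ZZ^4$, the following are equivalent.
\begin{itemize}
\item[i)] Every sufficiently large $m$ with $16\nmid m$ has a natural representation $\vx$ such that $\va\cdot\vx$ is a square.
\item[ii)] Some coordinate of $\va$ is positive, and the four coordinates do not all have the same odd $2$-adic valuation.
\end{itemize}
When they hold, the bound on $m$ is effectively computable from $\va$.
\end{Thm}

\begin{proof}
If no coordinate is positive, a square value must be $0$. This forces a coordinate of $\vx$ to vanish, which is impossible for $m\equiv7\pmod8$. If all coordinates have valuation $j$ and $m$ is odd, then $v_2(\va\cdot\vx)=j$. So i) implies ii).

Assume ii). After removing the common factor of the coordinates, we must solve \eqref{sys1} with $\va$ primitive and $t=cu^2$. Here $c>0$ is a fixed squarefree integer, which is odd if all coordinates of $\va$ are odd. Choose $\xi$ as in Proposition~\ref{general}, with $\va\cdot\xi>0$.

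Write $\ell m=4^jn$ with $4\nmid n$, so that $j\leq2$. We restrict $u$ modulo $4$ according to the first of these cases that applies.
\begin{itemize}
\item If $m$ and all coordinates of $\va$ are odd, take $u$ odd. Then $\Delta\equiv3\pmod8$.
\item If $n\not\equiv7\pmod8$, take $4\mid u$. Then $\Delta/4^j\equiv n\pmod8$.
\item If $n\equiv7\pmod8$, take $v_2(u)\in\{0,1\}$ with $v_2(t)\in\{j,j+1\}$. Then $\Delta/4^j\equiv6$ or $3\pmod8$.
\end{itemize}
In each case $v_2(\Delta)\leq5$, and the hypotheses of Lemma~\ref{local} hold if $\Delta>0$. For odd $p\mid\ell$, the values of $\Delta$ at $u=0$ and $u=1$ differ by $c^2$, so $v_p(\Delta)\leq2$ on one of these two classes modulo $p^3$. We thus have $\gg m^{1/4}$ values of $u$ satisfying all conditions of Proposition~\ref{general}, except perhaps iii).

By Tatuzawa's theorem \cite{Ta}, $L(1,\chi)\gg q^{-1/100}$ with an effective constant for all real primitive characters $\chi$, where $q$ is the conductor, with at most one exception. So, for large $m$, condition iii) can fail only when the squarefree part $d$ of $\Delta$ is one of at most $\tau(2\ell)+1$ numbers. For each $d$, the equation $\ell m=t^2+dv^2$ has at most $6\tau(\ell m)$ solutions. Some $u$ therefore remains.
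\end{proof}

In particular, $x+3y+3z+4w$ has only finitely many exceptions not divisible by $16$. Since $\vx\mapsto4\vx$ takes a solution for $m$ to one for $16m$, a finite computation decides whether a given form works for \emph{all} $m$. We have not made the bound explicit.

Sun also conjectured \cite[Conjecture 4.5(ii)]{Sun19} that $|x+3y-5z|$ can always be made a power of $4$. For large $m$ with $16\nmid m$ this follows too, with an ineffective bound.

\begin{Cor}
Every large $m$ with $16\nmid m$ has a natural representation such that $x+3y-5z\in\{1,4\}$.
\end{Cor}

\begin{proof}
Use Proposition~\ref{general} with $\va\cdot\xi=0$. Take $t=1$ if $35m\equiv4,7\pmod8$, and $t=4$ otherwise. Then i) and ii) hold. The number $\Delta$ is prime to $35$ and a non-residue modulo $7$, so its squarefree part does not divide $70$. Siegel's theorem gives the rest of iii).
\end{proof}

\section{Two linear forms}

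\textbf{From now on}, $\va,\vb\in\ZZ^4$ are fixed and linearly independent, and we study
\begin{equation}\label{sys2}
|\vx|^2=m,\qquad\va\cdot\vx=t,\qquad\vb\cdot\vx=s .
\end{equation}
Let $g=|\va|^2|\vb|^2-(\va\cdot\vb)^2$, and let $\Sigma$ be the set of primes dividing $6g|\va|^2|\vb|^2$. Let $G(\vx)$ be the Gram determinant of $\va,\vb,\vx$. On a solution of \eqref{sys2} it equals
$$F(s,t)=gm-Q(s,t),\qquad Q(s,t)=|\va|^2s^2-2(\va\cdot\vb)st+|\vb|^2t^2 .$$
The numbers $s,t$ determine the component of $\vx$ in the span of $\va$ and $\vb$. What remains of \eqref{sys2} is the equation $|\vx_\perp|^2=F/g$ for the orthogonal component. Note that
\begin{equation}\label{square}
\ell F(s,t)=g\Delta-\big(\ell s-(\va\cdot\vb)t\big)^2 .
\end{equation}

For an infinite $A\subset\NN$, let $A(y;q,\nu)$ count its elements up to $y$ in the class $\nu$ modulo $q$. We call $A$ \emph{well distributed} if $A(\lambda Y)-A(Y)\asymp_\lambda A(Y)$ for each $\lambda>1$ and large $Y$, and if, for every $K$,
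\begin{equation}\label{BV}
\sum_{q\leq Y^{1/4}}\tau(q)^2\max_{\nu}\max_{y\leq Y}\big|A(y;q,\nu)-\kappa(\nu,q)A(y)\big|\ll_K\frac{A(Y)}{(\log Y)^K}.
\end{equation}
Here either $\kappa(\nu,q)=1/q$, and $A$ is of the \emph{first kind}, or $\kappa(\nu,q)=\one_{(\nu,q)=1}/\varphi(q)$, and $A$ is of the \emph{second kind}.

The primes are of the second kind, by the Bombieri--Vinogradov theorem. The set of all $\lfloor n^c\rfloor$ is of the first kind for $1<c<4/3$. Indeed, with $N=Y^{1/c}$, the Erd\H os--Tur\'an inequality and the second derivative test, applied to $n^c/q$, bound the difference in \eqref{BV} by $O\big(N^{(1+c)/3}q^{-1/3}+N^{1-c/2}q^{1/2}\big)$.

Given $C\geq1$, we call $t$ \emph{$C$-admissible} for $m$ if \eqref{sys1} has
\begin{itemize}
\item a real solution $\vx_\infty$ with $G(\vx_\infty)\geq m/C$, such that $\vb\cdot\vx_\infty$ and the four coordinates are at least $X/C$;
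\item for each $p\in\Sigma$, a solution $\vx_p\in\ZZ_p^4$ with $|G(\vx_p)|_p\geq1/C$, such that $\vb\cdot\vx_p$ is a unit if $A$ is of the second kind.
\end{itemize}
These are the necessary local conditions at finitely many places, with $C$ keeping the solutions away from degenerate ones. Most of the rest of the paper is devoted to the following theorem.

\begin{Thm}\label{two}
Let $A$ be well distributed, and let $C\geq1$. The number of $C$-admissible $t$ for which \eqref{sys2} has no solution with $\vx\in\NN^4$ and $s\in A$ is
$$O\big(X^{2-1/58}/A(X)\big).$$
\end{Thm}

We call such values of $t$ \emph{exceptional}. Implied constants may depend on $\va,\vb,A,C,\eps$. We may assume that $m$ is large and that $A(X)\geq X^{1-1/58}$, since only $O(X)$ values of $t$ are admissible.

\begin{Rmk}\rm
The main idea is this. Solubility of \eqref{sys2} will be detected by a sum over the divisors $d$ of $F(s,t)$ up to about $X$, and the large sieve saves a power only for $d\leq X^{1-\delta}$. We insist that $F$ have a split prime factor $p\asymp R^2$. Then only $d\ll X/R$ are needed, although the total modulus $pd$ rises to $XR$. The condition $d\mid F$ is now constant on grids of $R\times R$ points with step $d$. On most of these grids, the points where $F$ has such a factor $p$ form a quasirandom bipartite graph. So the condition $p\mid F$ can be replaced by its probability, whatever sets $s$ and $t$ run through.
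\end{Rmk}

Let $\mathcal N_t(d)$ be the set of roots of $F(\cdot,t)$ modulo $d$, and let $\varrho_t(d)$ be their number. Let $d_\square$ be the largest integer whose square divides $d$.

\begin{Lem}\label{cong}
Let $d$ have no prime factor in $\Sigma$.
\begin{itemize}
\item[i)] The set $\mathcal N_t(d)$ is a union of at most $\tau(d^\flat)$ classes modulo a divisor $d^\flat$ of $d$ with $(d/d^\flat)^2\mid(d,\Delta)$. Hence
$$\varrho_t(d)\leq\tau(d)\min\big\{(d_\square,\Delta),(d,\Delta)^{1/2}\big\}.$$
Likewise, $F(s,\cdot)$ has at most $\tau(d)d_\square$ roots modulo $d$.
\item[ii)] For $\vh\in\ZZ^2$, let $S(\vh;d)$ be the sum of $e(\vh\cdot\vz/d)$ over all $\vz$ modulo $d$ with $d\mid F(\vz)$. Then $S(0;d)\leq\tau(d)d$ and
$$|S(\vh;d)|\leq\tau(d)^2d^{1/2}(d,\vh)^{1/2}(d,m)^{1/2}.$$
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{square}, part i) concerns $u^2\equiv g\Delta\pmod{p^j}$. If $p^j\mid\Delta$, the roots form one class modulo $p^{\lceil j/2\rceil}$. Otherwise there are none, or $v=v_p(\Delta)$ is even and they form two classes modulo $p^{j-v/2}$. The roles of $s$ and $t$ are symmetric.

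For ii), detect the congruence by additive characters, group them by conductor $d/f$, and evaluate the Gauss sums in $\vz$. With $Q'$ the adjoint form of $Q$, this gives
$$S(\vh;d)=\sum_{f\mid(d,\vh)}f\Big(\frac{-g}{d/f}\Big)\sideset{}{^*}\sum_{u\bmod d/f}e\Big(-\frac{ugm+\overline{4gu}\,Q'(\vh/f)}{d/f}\Big).$$
The inner sum is at most $d/f$ in absolute value, and at most $\tau(d)(d,m)^{1/2}(d/f)^{1/2}$ by Weil's bound \cite[Corollary 11.12]{IK}.
\end{proof}

We will also use the elementary bounds
\begin{equation}\label{elem}
\sum_{d\leq X}\frac{d_\square}{d}\leq\sum_{d\leq X}\frac{d_\square\,(d_\square,\Delta)}{d}\ll X^\eps\qquad(0<\Delta\leq\ell m).
\end{equation}

\section{Using primes of logarithmic size}

For $p\nmid2g$, the lattice $\ZZ_p^4$ is the orthogonal sum of $\ZZ_p\va+\ZZ_p\vb$ and a unimodular plane. We call $p$ \emph{split} if $(\frac{-g}p)=1$. In that case the plane is hyperbolic, and \eqref{sys2} is always soluble over $\ZZ_p$. For the other $p\nmid 2g$, and $F\neq0$, solubility over $\ZZ_p$ and over $\QQ_p$ are both equivalent to $v_p(F)$ being even. Local solubility does not in general give an integer solution, but it does once $F$ has a few suitable factors.

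\begin{Lem}\label{rotate}
There are finitely many sets $\mathcal Q_j$ of split primes outside $\Sigma$, each of positive lower density and depending only on $\va,\vb,C$, with the following property. Suppose that \eqref{sys2} is soluble over every $\ZZ_p$ and has a real solution $\vx_\infty$. Suppose also that $F(s,t)>0$ is divisible by the square of a prime $p_j\in\mathcal Q_j$, for each $j$. Then \eqref{sys2} has a solution $\vx\in\ZZ^4$ with $|\vx-\vx_\infty|\leq X/(2C)$.
\end{Lem}

\begin{proof}
Let $\TT$ be the group of rotations fixing $\va$ and $\vb$. It is the norm one torus of $\QQ(\sqrt{-g})$. Let $U=\prod_pU_p$, where $U_p$ is the stabilizer of $\ZZ_p^4$ in $\TT(\QQ_p)$. Then $\Gamma=\TT(\QQ)\backslash\TT(\mathbb A)/U$ is a compact abelian group. The set $W$ of real rotations by angles less than $1/(2C)$ has open image in $\Gamma$. By compactness, there are finitely many non-empty open sets $O_j\subset\Gamma$ such that every translate of this image contains one of them.

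For split $p$, choose coordinates in which the norm on the hyperbolic plane is $uu'$, and let $\pi_p\in\TT(\QQ_p)$ be the map $(u,u')\mapsto(pu,u'/p)$. The map $z\mapsto z/\bar z$ makes $\Gamma$ a compact quotient of the idele class group of $\QQ(\sqrt{-g})$ modulo $\RR_{>0}$, and sends the two primes above $p$ to $\pi_p^{\pm1}$. By Hecke's theorem \cite[Chapter XV, \S5]{La}, prime ideals are equidistributed in such a quotient. So the set $\mathcal Q_j$ of split $p\notin\Sigma$ with $\pi_p$ or $\pi_p^{-1}$ in $O_j$ has positive lower density.

By the Hasse--Minkowski theorem, \eqref{sys2} has a rational solution $\vx_0$. Choose solutions $\vx_p\in\ZZ_p^4$, equal to $\vx_0$ for almost all $p$, and with $u=p$ when $p$ is one of the $p_j$. Since $p_j^2\mid F$, the points $\pi_{p_j}^{\pm1}\vx_{p_j}$ are integral too. Over each completion, $\TT$ acts transitively on the solutions. Hence some $\sigma\in\TT(\mathbb A)$ maps $\vx_0$ to $(\vx_\infty,(\vx_p)_p)$.

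For some $j$ and some sign, $\sigma\pi_{p_j}^{\pm1}\in\rho WU$ with $\rho\in\TT(\QQ)$. Then $\vx=\rho\vx_0$ is integral at every prime, and differs from $\vx_\infty$ by a rotation in $W$.
\end{proof}

\begin{Lem}\label{discard}
All but $O(X^{4/5})$ integers $t$ with $\Delta>0$ have the following properties.
\begin{itemize}
\item[i)] $F(0,t)\neq0$.
\item[ii)] Each $\mathcal Q_j$ contains a prime $p_j\leq(\log X)^2$ with $\big(\frac{g\Delta}{p_j}\big)=1$.
\item[iii)] $L(z,\chi_{-\Delta})\neq0$ for $\Re z\geq14/15$ and $|\Im z|\leq X$.
\end{itemize}
\end{Lem}

\begin{proof}
Property i) fails at most twice. For ii) we follow Linnik. The set $\mathcal Q_j$ contains $N\gg(\log X)^2/\log\log X$ primes $11\leq p\leq(\log X)^2$ with $p\nmid m$. For each of them, $g\Delta$ is a non-zero square for at least $(p-3)/2$ classes of $t$. Put $n=\lfloor\log X/(4\log\log X)\rfloor$. By the arithmetic large sieve \cite[Theorem 7.14]{IK}, applied with the products of $n$ of these primes, the number of $t$ avoiding all those classes is $\ll2^nX/\binom Nn\ll X^{3/4+\eps}$.

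For $\sigma\geq4/5$, the primitive $L$-functions of conductor at most $q$ have in total $O((q^2T)^{2(1-\sigma)/\sigma+\eps})$ zeros with $\Re z\geq\sigma$ and $|\Im z|\leq T$, see \cite[Theorem 12.2]{Mo}. With $q=4\ell m$ and $T=X$, this shows that iii) fails for $O(X^{5/7+\eps})$ characters. Each arises from at most $6\tau(\ell m)$ values of $t$, as in the proof of Theorem~\ref{one}.
\end{proof}

Let $t$ be exceptional and have these three properties. We attach to it an interval and a residue class for $s$.

By compactness there is a fixed $\eta\in(0,1/(2C))$ such that, for $|s-\vb\cdot\vx_\infty|\leq\eta X$, we have $F(s,t)\geq m/(2C)$ and \eqref{sys2} has a real solution within $X/(4C)$ of $\vx_\infty$. Let $I$ be the interval $(n\eta X,(n+1)\eta X]$ that contains $\vb\cdot\vx_\infty$. Here $1\leq n\ll1$, so $|A\cap I|\asymp A(X)$.

For $p\in\Sigma$, fix a power $p^{e_p}>4C$ and require $s\equiv\vb\cdot\vx_p\pmod{p^{e_p}}$. Then $v_p(F)=v_p(G(\vx_p))<e_p$. The squares of the $3\times3$ minors of the Jacobian $(2\vx_p,\va,\vb)$ add up to $4G(\vx_p)$, so one of these squares has valuation less than $e_p$. By Hensel's lemma, \eqref{sys2} is soluble over $\ZZ_p$.

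Modulo each $p_j$, the polynomial $F(\cdot,t)$ has two simple roots, by \eqref{square}. Lifting a non-zero one, we fix a reduced class of $s$ modulo $p_j^3$ on which $v_{p_j}(F)=2$.

Write all these congruences as $s\equiv s_0\pmod{q_0}$. Then $q_0\leq(\log X)^{O(1)}$ and $\kappa(s_0,q_0)\geq1/q_0$. On this class, the part of $F$ made of primes dividing $q_0$ is a fixed divisor $k$ of $q_0$. Define
$$\chi(d)=\chi_{-g}(d)\one_{(d,q_0)=1},\qquad r(n)=\sum_{d\mid n}\chi(d),$$
and let $A_0=\{s\in A\cap I:s\equiv s_0\pmod{q_0}\}$.

Take $s\in A_0$. The conic $|\vx_\perp|^2=F/g$ is insoluble exactly at the primes with $\chi(p)^{v_p(F)}=-1$. By Hilbert reciprocity their number is even, so $\chi(F/k)=1$. If $r(F/k)\neq0$, there are no such primes, and Lemma~\ref{rotate} gives a solution in $\NN^4$. This is impossible, as $t$ is exceptional. Since the data $(I,q_0,s_0,k)$ take $(\log X)^{O(1)}$ values, we have proved the following.

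\begin{Prop}\label{reduce}
Apart from $O(X^{4/5})$ of them, the exceptional $t$ have the properties in Lemma~\ref{discard} and fall into $(\log X)^{O(1)}$ sets $B$, each with common data $(I,q_0,s_0,k)$. For all $(s,t)\in A_0\times B$,
$$F\geq m/(2C),\qquad\chi(F/k)=1,\qquad r(F/k)=0 .$$
\end{Prop}

\section{Using primes of size $m^{1/23}$}

Put
$$R=\lfloor X^{1/23}\rfloor,\qquad P=R^2,\qquad D=2\sqrt g\,X/R .$$
Let $\PP$ be the set of split primes $p\in(P,2P]$ with $p\nmid m$. For $p\in\PP$, the conic $F\equiv0\pmod p$ is non-degenerate and has $p-1$ points. We write $w_p=(p-1)/p^2$ for its density, so that $\sum_{p\in\PP} w_p\gg1/\log X$. A non-trivial translate of this conic meets it in at most two points, because the common points lie on a line. In this section $d$ runs over integers with no prime factor in $\Sigma$.

The next estimate assumes nothing about the distribution of the two sets. Shifting by multiples of one factor of the modulus, as we do in its proof, is the idea behind Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}.

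\begin{Prop}\label{bilinear}
Let $\alpha,\beta$ be functions bounded by $1$, supported on sets $A_0,B$ of integers that are $O(X)$. Let $|c_p|\leq1$, and put
$$\phi_d(s,t)=\sum_{p\in\PP,\ p\nmid d}c_p\big(\one_{p\mid F(s,t)}-w_p\big).$$
Then
$$\sum_{d\leq D}\Big|\sum_{s,t:\ d\mid F(s,t)}\alpha(s)\beta(t)\phi_d(s,t)\Big|\ll X^{5/4+\eps}R^{-1/4}\big(|A_0||B|\big)^{3/8}.$$
\end{Prop}

\begin{proof}
The condition $d\mid F$ is invariant under $d\ZZ^2$. So the inner sum equals
$$\frac1{R^2}\sum_{s,t:\ d\mid F(s,t)}\ \sum_{0\leq i,j<R}\alpha(s+di)\beta(t+dj)\phi_d(s+di,t+dj),$$
where $(s,t)$ may be confined to a box $|s|,|t|\ll X$.

For a triple $(d,s,t)$, let $N_1$ be the number of $i$ with $s+di\in A_0$, and $N_2$ the number of $j$ with $t+dj\in B$. Let $\mathbf M$ be the matrix $(\phi_d(s+di,t+dj))_{i,j}$, and let $\Phi$ be the trace of $(\mathbf M\mathbf M^*)^2$. The sum over $i,j$ is at most $(N_1N_2)^{1/2}\Phi^{1/4}$ in absolute value. By H\"older's inequality, the left side of the proposition is at most
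\begin{equation}\label{holder}
R^{-2}\Big(\sum N_1^{4/3}\Big)^{3/8}\Big(\sum N_2^{4/3}\Big)^{3/8}\Big(\sum\Phi\Big)^{1/4},
\end{equation}
the sums being over all the triples. Since $N_1\leq R$, Lemma~\ref{cong} and \eqref{elem} give
$$\sum N_1^{4/3}\ll R^{4/3}|A_0|\sum_{d\leq D}\frac Xd\tau(d)d_\square\ll X^{1+\eps}R^{4/3}|A_0|,$$
and similarly for $N_2$. It therefore suffices to prove that
\begin{equation}\label{cycles}
\sum\Phi\ll X^{2+\eps}R^3 .
\end{equation}

As $\Phi\geq0$, we may replace the box by a weight $\Omega(\vz/X)$, where $\vz=(s,t)$ and $\Omega\geq0$ is fixed, smooth and compactly supported. Expand the trace. For indices $i,i',j,j'$, let $\vz_1,\dots,\vz_4$ be the corners $(i,j)$, $(i',j)$, $(i,j')$, $(i',j')$. For each choice of these indices, of $d$, and of $p_1,\dots,p_4\in\PP$ not dividing $d$, we meet the sum $\sum_\vz\Omega(\vz/X)f(\vz)$, where
$$f(\vz)=\one_{d\mid F(\vz)}\prod_{n=1}^4\big(\one_{p_n\mid F(\vz+d\vz_n)}-w_{p_n}\big).$$

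Multiplying out, $f$ is a bounded combination of $16$ indicator functions. Each has a period $q\leq16dP^4$, equal to $d$ times a product of distinct $p_n$. Modulo each of these primes, its support is a translate of the conic or has at most two points. By Lemma~\ref{cong} and the Chinese remainder theorem, its complete exponential sum at the frequency $\vh$ is $\ll X^\eps q^{1/2}(q,\vh)^{1/2}(d,m)^{1/2}$. Moreover,
$$\frac{X^2}{q^2}\sum_{\vh\neq0}\big|\widehat\Omega(X\vh/q)\big|(q,\vh)^{1/2}\ll\sum_{n\mid q}n^{-3/2}\ll1 .$$
With $\langle f\rangle$ the mean value of $f$, Poisson summation now gives
$$\sum_\vz\Omega(\vz/X)f(\vz)=X^2\widehat\Omega(0)\langle f\rangle+O\big(X^\eps P^2d^{1/2}(d,m)^{1/2}\big).$$
The errors add up to
$$\ll X^\eps R^4P^6D^{3/2}\ll X^{3/2+\eps}R^{29/2}\leq X^{2+\eps}R^3 .$$

The mean $\langle f\rangle$ is the product of $S(0;d)/d^2\leq\tau(d)/d$ and one local mean for each distinct prime $p$ among the $p_n$. If $p$ occurs only once, its local mean is zero. So the primes form two pairs or are all equal. A local mean is always $O(1/p)$, and hence the $O(R^3)$ choices with $i=i'$ or $j=j'$ contribute $O(X^{2+\eps}R^3)$.

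For the other choices, the four shifts $d\vz_n$ are distinct modulo $p$, because $p>R$ and $p\nmid d$. A product of two or more of the indicators then has mean at most $2/p^2$, so each local mean is $O(1/p^2)$. The sum over the primes is therefore $O(1/P)$, and these choices contribute $O(X^{2+\eps}R^4/P)$. This proves \eqref{cycles}.
\end{proof}

\section{Using the large sieve}

\textbf{From now on}, $A_0$ and $B$ are as in Proposition~\ref{reduce}, and $H=A(X)|B|$.

Fix a smooth function $V$ on $(0,\infty)$, equal to $1$ on $(0,1/2]$, with $V(y)+V(1/y)=1$. Its Mellin transform $\widetilde V$ decays rapidly on vertical lines, and its only pole is a simple one at $0$, with residue $1$. For $p\in\PP$ put $Y_p=\sqrt{F(s,t)/(kp)}$. Then $V(d/Y_p)=0$ for $d>D$.

The variables in this weight can be separated. On $A_0\times B$,
\begin{equation}\label{separate}
V(d/Y_p)=\int(d\sqrt p)^{-z}\,e(\theta s+\theta't)\,d\mu(z,\theta,\theta'),
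\end{equation}
where $\Re z=1/\log X$, $\theta,\theta'\in\RR$, and $\mu$ is independent of $d,p,s,t$ and has total variation $O(\log X)$. To see this, apply Mellin inversion, and note that $F/m=g-Q(s/X,t/X)$. Multiply $(g-Q)^{z/2}$ by a fixed smooth cutoff, compactly supported in $g-Q>0$ and equal to $1$ where $g-Q\geq1/(2C)$. The Fourier transform of the product has $L^1$ norm $O((1+|z|)^3)$.

\begin{Lem}\label{euler}
Let $t\in B$, and let $\lambda(d)$ be either $\varrho_t(d)$ or $d\sum_{\nu\in\mathcal N_t(d)}\kappa(\nu,d)$. For $f\leq X$, the series
$$Z_f(z)=\sum_{(d,f)=1}\chi(d)\lambda(d)d^{-z}$$
continues holomorphically to $\Re z\geq15/16$, where it is $O(X^\eps|z|^2)$. Moreover, $Z_1(1)\gg1/\log X$.
\end{Lem}

\begin{proof}
Let $n=q_0f\Delta F(0,t)$, so that $0<|n|\leq X^{O(1)}$. The function $\lambda$ is multiplicative. For $p\nmid q_0$ we have $\lambda(p^j)\leq3p^{\lfloor j/2\rfloor}$, and for $p\nmid n$ we have $\lambda(p^j)=1+(\frac{g\Delta}p)+O(1/p)$. Hence
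$$Z_f(z)=L(z,\chi_{-g})L(z,\chi_{-\Delta})\prod_pK_p(z),$$
where, in the stated region, $K_p=1+O(p^{-15/8})$ for $p\nmid n$ and $K_p\ll1$ for $p\mid n$. The product is thus $O(X^\eps)$.

By Lemma~\ref{discard} and Littlewood's argument, that is, the Borel--Carath\'eodory and three circles theorems, $L(z,\chi_{-\Delta})\ll X^\eps$ for $|\Im z|\leq X/2$. For larger $|\Im z|$ the convexity bound gives $O(|z|)$, and $L(z,\chi_{-g})\ll|z|$ throughout.

The absence of real zeros near $1$ gives $L(1,\chi_{-\Delta})\gg1/\log X$. For $p\nmid q_0$, the numbers $\lambda(p^j)/p^j$ do not increase with $j$, so the Euler factor of $Z_1$ at $z=1$ is at least $1-2/(p-1)\geq1/2$. Hence $\prod_pK_p(1)\gg\prod_{p\mid n}(1-1/p)^4\gg1/\log X$ if one uses only the size of $n$, and more precisely $\prod_pK_p(1)\gg(\log\log X)^{-4}$. Finally, the zero-free region allows one to truncate the Euler product of $L(1,\chi_{-\Delta})$ at a power of $\log X$, which improves its lower bound to $\gg1/\log\log X$. Together these give the last claim.
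\end{proof}

We now estimate the sum that remains when the condition $p\mid F$ is removed. The use of a mean value theorem for its large divisors goes back to Greaves \cite{Gr}.

\begin{Prop}\label{mainterm}
There is a constant $K$ such that, for every $p\in\PP$, the sum
$$T(p)=\sum_{s\in A_0}\sum_{t\in B}\sum_{d\mid F(s,t)}\chi(d)V(d/Y_p)$$
is at least $H(\log X)^{-K}-O\big(X^{1+\eps}(H/R)^{1/2}\big)$.
\end{Prop}

\begin{proof}
Put $E=X^{1/5}$, so that $E\leq Y_p$. Let $T_0$ be the same sum with the weight $V(d/E)$. In $T(p)-T_0$, insert the identity
$$\one_{d\mid F(s,t)}=\frac1d\sum_{f\mid d}\ \sideset{}{^*}\sum_{h\bmod f}\ \sum_{\nu\in\mathcal N_t(d)}e\Big(\frac{h(s-\nu)}f\Big).$$
Let $T_1$ and $T_2$ be the parts with $f\leq R$ and $f>R$. For $\alpha$ bounded by $1$ and supported on $A_0$, write $\hat\alpha(\theta)=\sum_s\alpha(s)e(\theta s)$. The large sieve inequality \cite[Theorem 7.11]{IK} says that
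\begin{equation}\label{LS}
\sum_{f\leq N}\ \sideset{}{^*}\sum_{h\bmod f}|\hat\alpha(h/f)|^2\ll(X+N^2)A(X).
\end{equation}

\emph{The sum $T_0$.} Fix $t$. By Lemma~\ref{cong}, the conditions $s\equiv s_0\pmod{q_0}$ and $d\mid F$ select at most $\tau(d^\flat)$ classes modulo $q_0d^\flat\leq X^{1/4}$. Each value of $d^\flat$ comes from at most $\tau(d^\flat)$ values of $d$. So by \eqref{BV}, with the second choice of $\lambda$, the contribution of $t$ is
$$|A\cap I|\,\kappa(s_0,q_0)\sum_d\frac{\chi(d)\lambda(d)}dV(d/E)+O_{K'}\big(A(X)(\log X)^{-K'}\big)$$
for every $K'$. By Mellin inversion and Lemma~\ref{euler}, the sum over $d$ is $Z_1(1)+O(X^\eps E^{-1/16})\gg1/\log X$. Hence $T_0\geq2H(\log X)^{-K}$ for some $K$.

\emph{The sum $T_1$.} By Mellin inversion, the contribution of $t$ is
$$\frac1{2\pi i}\int_{(2)}\widetilde V(z)\sum_{f\leq R}\ \sideset{}{^*}\sum_{h\bmod f}\Big(\sum_{s\in A_0}(Y_p^z-E^z)e(hs/f)\Big)Z_{f,h}(1+z)\,dz,$$
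where
$$Z_{f,h}(z)=\sum_{d:\ f\mid d}\chi(d)d^{-z}\sum_{\nu\in\mathcal N_t(d)}e(-h\nu/f).$$
By the Chinese remainder theorem, $Z_{f,h}$ is the product of $Z_f$, with $\lambda=\varrho_t$, and the part of its own series in which all primes of $d$ divide $f$. Since $\varrho_t(d)\leq\tau(d)(d,\Delta)^{1/2}$, that part is $O(X^\eps(f,\Delta)^{1/2}f^{-15/16})$ for $\Re z\geq15/16$.

The integrand has no pole at $0$, so we move the line to $\Re z=-1/16$. There $Y_p^z-E^z\ll E^{-1/16}$. The Cauchy--Schwarz inequality and \eqref{LS} give
\begin{align*}
T_1&\ll X^\eps|B|\,E^{-1/16}\big(XA(X)\big)^{1/2}\Big(\sum_{f\leq R}(f,\Delta)f^{-7/8}\Big)^{1/2}\\
&\ll X^\eps H\Big(\frac X{A(X)}\Big)^{1/2}\Big(\frac RE\Big)^{1/16}\ll HX^{1/116-9/920+\eps},
\end{align*}
where the sum over $f$ is $O(X^\eps R^{1/8})$ uniformly in $t$. Since $9/920>1/116$, this is negligible.

\emph{The sum $T_2$.} By \eqref{separate}, it suffices to bound $\sum_{d\leq D}\sum_{\nu\bmod d}|a_d(\nu)|\,b_d(\nu)$, with $(d,q_0)=1$, where
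$$a_d(\nu)=\frac1d\sum_{f\mid d,\ f>R}\ \sideset{}{^*}\sum_{h\bmod f}\hat\alpha(h/f)e(-h\nu/f)$$
for some $\alpha$ as above, and $b_d(\nu)$ counts the $t\in B$ with $d\mid F(\nu,t)$. Parseval's identity and \eqref{LS}, applied on dyadic ranges, give
$$\sum_{d,\nu}|a_d(\nu)|^2\ll\log X\sum_{R<f\leq D}\frac1f\sideset{}{^*}\sum_{h\bmod f}|\hat\alpha(h/f)|^2\ll\frac{X^{1+\eps}A(X)}R.$$
We have $b_d(\nu)\ll\tau(d)d_\square X/d$ and $\sum_\nu b_d(\nu)=\sum_{t\in B}\varrho_t(d)$. So Lemma~\ref{cong} and \eqref{elem} give $\sum_{d,\nu}b_d(\nu)^2\ll X^{1+\eps}|B|$. Hence $T_2\ll X^{1+\eps}(H/R)^{1/2}$.
\end{proof}

\section{Natural solutions}

\begin{proof}[Proof of Theorem~\ref{two}]
If $\chi(n)=1$, pairing $d$ with $n/d$ shows that $r(n)=2\sum_{d\mid n}\chi(d)V(d/\sqrt n)$. Consider
$$S=\sum_{s\in A_0}\sum_{t\in B}\sum_{p\in\PP}\one_{p\mid F}\sum_{d\mid F,\ p\nmid d}\chi(d)V(d/Y_p).$$
If $p$ divides $F$ exactly once, the innermost sum is $\frac12r(F/kp)=\frac14r(F/k)$, which is zero by Proposition~\ref{reduce}. By Lemma~\ref{cong}, for each $p$ there are $O(X^2/p^2)$ pairs with $p^2\mid F$. Therefore $S\ll X^{2+\eps}/P$.

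Now replace $\one_{p\mid F}$ by $w_p$. By \eqref{separate} and Proposition~\ref{bilinear}, this changes $S$ by $O(X^{5/4+\eps}R^{-1/4}H^{3/8})$. Then drop the condition $p\nmid d$. As $w_p\ll1/P$ and $F$ has $O(X^\eps)$ divisors, this costs $O(X^{2+\eps}/P)$. What is left is $\sum_pw_pT(p)$, and Proposition~\ref{mainterm} yields
$$H\ll X^\eps\big(X^2R^{-2}+X^{5/4}R^{-1/4}H^{3/8}+XR^{-1/2}H^{1/2}\big).$$
It follows that $A(X)|B|=H\ll X^{2+\eps}R^{-2/5}\ll X^{2-2/115+\eps}$. Since $2/115>1/58$, summing over the sets $B$ of Proposition~\ref{reduce} finishes the proof.
\end{proof}

\begin{Cor}
Fix $\eta>0$, and consider the integers $t\in[\eta\sqrt m,(1-\eta)\sqrt m]$ with $m-t^2\not\equiv0,4,7\pmod8$. For all but $o(m^{1/2-1/120})$ of them, one can write $m=t^2+p^2+z^2+w^2$ with $p$ prime.
\end{Cor}

\begin{proof}
Take the first two coordinates as the linear forms, so that $\Sigma=\{2,3\}$ and $G=z^2+w^2$. According as $m-t^2\equiv1,2,3,5,6\pmod8$, choose $G=8,1,2,4,5$. Then $m-t^2-G$ is the square of a $2$-adic unit. According as $m-t^2\equiv1,2,0\pmod3$, the choice $G=9,1,2$ does the same at $3$. So these $t$ are $C$-admissible with $C$ depending only on $\eta$, and Theorem~\ref{two} applies.
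\end{proof}

We can now state the result for two prescribed sets.

\begin{Mthm}
Let $\va,\vb\in\ZZ^4$ be linearly independent, and let $A$ be well distributed. Every sufficiently large $m$ has a natural representation $\vx$ with
$$\va\cdot\vx\in B\qquad\text{and}\qquad\vb\cdot\vx\in A$$
in each of the following cases.
\begin{itemize}
\item[i)] $B$ is any set of $C$-admissible integers for $m$ with $A(\sqrt m)\,|B|\geq m^{1-1/120}$. The bound on $m$ depends only on $\va,\vb,A,C$.
\item[ii)] $16\nmid m$; both forms are positive at some vector with positive coordinates; and $A,B$ are well distributed of the first kind, with $A(Y)B(Y)\geq Y^{2-1/60}$ for large $Y$.
\end{itemize}
\end{Mthm}

\begin{proof}
Case i) is immediate from Theorem~\ref{two}. For ii), it suffices to find a fixed $C$ such that $B$ contains $\gg B(X)$ values that are $C$-admissible.

Choose a unit vector $\xi$ with positive coordinates such that $\va\cdot\xi$, $\vb\cdot\xi$ and $G(\xi)$ are positive. The real condition then holds for all $t/X$ in a fixed interval around $\va\cdot\xi$.

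Let $p\in\Sigma$ and $m_0\in\ZZ_p$, with $16\nmid m_0$ if $p=2$. The quadric $|\vx|^2=m_0$ is irreducible and has a non-zero, hence smooth, point over $\ZZ_p$. So its $\ZZ_p$-points are Zariski dense. As $G$ is a quadratic form of rank $2$, one of them, say $\vx_0$, has $G(\vx_0)\neq0$. By Hensel's lemma, for all $(m,t)$ close to $(m_0,\va\cdot\vx_0)$, the system \eqref{sys1} has a solution with $|G|_p=|G(\vx_0)|_p$. The set of all such $m_0$ is compact, so finitely many of these neighbourhoods suffice.

For a suitable $C$, the admissible $t$ therefore include one residue class to a fixed modulus within an interval $[c_1X,c_2X]$, with fixed $0<c_1<c_2$. Since $B$ is of the first kind, it contains $\gg B(X)$ of these values.
\end{proof}

For example, if $1<c<120/119$, any two forms as in ii) can both be made of the shape $\lfloor n^c\rfloor$, for every large $m$ with $16\nmid m$. This applies to $x$ and $x+24y$, and equally to $x+3y+5z$ and $x+3y+3z+4w$.

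We end by pointing out what is not proved. The exponent $1/120$ has not been optimized, but no refinement of the present argument seems likely to reach the squares. Proposition~\ref{bilinear} is useful only when a progression with $R$ terms typically meets each set many times, and for the squares this would need $R>X^{1/2}$. Whether two arbitrary linear forms can both be made squares, when local conditions allow it, remains open.

\end{document}
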